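\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Telescope conjecture for tame self-injective algebras]{Telescope conjecture, generic modules, and tame self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80 (primary), 16G60, 16D90 (secondary)}
\keywords{Telescope conjecture, tame algebra, idempotent ideal, generic module, Ziegler spectrum}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\tp}{top}
\newcommand{\stMod}{\underline{\mathrm{Mod}}\,\Lambda}
\newcommand{\stmod}{\underline{\mathrm{mod}}\,\Lambda}
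\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathfrak I}
\newcommand{\dd}{\mathbf d}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{expl}[thm]{Example}

\begin{document}
\begin{abstract}
We prove the telescope conjecture for the stable module category of every tame self-injective algebra over an algebraically closed field: each smashing localizing subcategory is generated by finite dimensional modules. There is no assumption on growth or on the transfinite radical, and no classification of algebras or modules is used. The main step concerns triangulated subcategories defined by idempotent ideals. If such a subcategory has no non-zero compact object, then its objects are direct sums of copies of finitely many generic modules.
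\end{abstract}
\maketitle

\section*{Introduction}

This paper brings together four subjects:
\begin{enumerate}
\item smashing localizations of stable module categories;
\item idempotent ideals in categories of finite dimensional modules;
\item minimal closed subsets of the Ziegler spectrum;
\item tame representation type.
\end{enumerate}

The telescope conjecture for a compactly generated triangulated category predicts that every smashing localizing subcategory is generated by compact objects. Keller~\cite{Kel} disproved it for derived categories of rings, and it is false for spectra~\cite{BHLS}. A smooth and proper counterexample is announced in~\cite{Fr}. It holds for derived categories of hereditary rings~\cite{KSt}, and for tensor ideals in the stable category of a finite group~\cite{BIK}. The proofs use global dimension one in the first case, and the tensor product and the action of group cohomology in the second.

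A general self-injective algebra $\Lambda$ offers neither. Krause and Solberg~\cite{KrS} expressed the conjecture for $\stMod$ in terms of cotorsion pairs. \v S\v tov\'\i\v cek~\cite{St}, building on~\cite{SS}, turned it into a question on idempotent ideals and answered it when the transfinite radical of $\Lambda$ vanishes. Over an algebraically closed field this hypothesis implies tameness, and the known examples are domestic. For a non-domestic special biserial algebra the transfinite radical is non-zero~\cite{S}. There are then idempotent ideals which are not generated by identities, and that method stops.

We prove that \emph{the telescope conjecture holds for $\stMod$ whenever $\Lambda$ is a tame self-injective algebra over an algebraically closed field} (Theorem~\ref{thm:main}). By Drozd's theorem~\cite{Dr}, a self-injective counterexample over such a field must therefore be wild. In the language of~\cite{KrS,St}, we settle the conjecture for module categories over these algebras for cotorsion pairs invariant under suspension. We make no claim about other cotorsion pairs or about algebras which are not self-injective.

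The difficulty lies in the minimal closed subsets of the Ziegler spectrum which contain no endofinite module. Uniformly recurrent non-periodic words over a string algebra give such sets, but for an arbitrary tame algebra no description is available. In Sections~\ref{sec:matrix}--\ref{sec:tower} we cut the modules in such a set into large finite dimensional pieces, glued by a map of relatively small rank. The pieces are the vertices of a quiver, whose path algebra is hereditary. In Section~\ref{sec:det} the theorem of~\cite{KSt} and a count of semi-invariants produce an endofinite module. In Sections~\ref{sec:generic} and~\ref{sec:main} we combine this with the structure theorem for idempotent ideals from~\cite{St} and with Crawley-Boevey's description of generic modules~\cite{CB2}.

The reduction of matrix problems is the classical one~\cite{Dr,CB1}, iterated along an infinite dimensional representation. Chen, Chen, Wen and Xia~\cite{CCWX} recently proved that tame algebras have representation dimension at most three. They compare extensions over an algebra and over a quotient, and Section~\ref{sec:split} is in the same spirit. We do not use their results.

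\section{Preliminaries}
\label{sec:prelim}

Throughout, $k$ is an algebraically closed field, $W^*=\Hom_k(W,k)$, and $\Lambda$ is a finite dimensional tame self-injective $k$-algebra. Finite representation type counts as tame. We may and do assume that $\Lambda$ is basic.

A class of modules is \emph{definable} if it is closed under products, direct limits and pure submodules. We write $\langle W\rangle$ for the definable class generated by $W$. A functor from a definable class to vector spaces is \emph{coherent} if it commutes with products and direct limits, or equivalently is given by a pair of pp-formulas. We use the following standard facts, see~\cite{P}.
\begin{itemize}
\item Definable classes are the common zeros of sets of coherent functors. They correspond to the closed subsets of the Ziegler spectrum. This space is quasi-compact, and the supports of coherent functors form a basis of open sets.
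\item The embedding $W\to W^{**}$ is pure, and $W^{**}$ is a pure-injective object of $\langle W\rangle$. Duality induces an order isomorphism between definable classes of left and of right modules.
\item Let a functor between definable classes preserve products and direct limits. Then the definable class generated by its image consists of the pure submodules of objects in the image.
\end{itemize}
Over a finite dimensional algebra, a class is of \emph{finite type} if it is contained in $\Add C$ for a finite dimensional module $C$. By a \emph{limit class} we mean a minimal non-zero definable class which has no non-zero finite dimensional object. Finite dimensional points of the Ziegler spectrum are isolated. Hence a definable class which is not of finite type contains a limit class.

A module $G$ is \emph{generic} if it is indecomposable, infinite dimensional and endofinite. Then $\Add G$ is a limit class, which we also call generic.

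\begin{thm}[Crawley-Boevey~\cite{CB2}; see also {\cite[Theorem 1.1]{BPS}}] \label{thm:CB}
For a generic $\Lambda$-module $G$ there are a localization $R_G=k[x]_h$ and a $\Lambda$-$R_G$-bimodule $M_G$, free of finite rank over $R_G$, such that $G\cong M_G\otimes_{R_G}k(x)$ and $\End_\Lambda G=k(x)\oplus\rad\End_\Lambda G$. The functor $M_G\otimes_{R_G}-$ preserves indecomposability, isomorphism classes and almost split sequences.
\end{thm}

Thus, for $h(\lambda)\ne0$, the modules $S_\lambda[n]=M_G/(x-\lambda)^nM_G$ form a homogeneous tube. We put $S_\lambda=S_\lambda[1]$.

We write $[M,N]$ for morphisms in $\stMod$ and $\Sigma$ for the suspension. Orthogonal classes $\mathcal S^\perp$ and ${}^\perp\mathcal S$ are taken with respect to all suspensions. A localizing subcategory $\X$ is \emph{smashing} if its inclusion has a right adjoint $\Gamma$ preserving coproducts. In that case there are triangles $\Gamma M\to M\to LM\to\Sigma\Gamma M$ with $LM\in\X^\perp$, and $\X={}^\perp(\X^\perp)$.

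A \emph{local class} is a class of the form
$$ \I^\perp=\{M\mid [f,M]=0\text{ for all }f\in\I\}, $$
where $\I$ is an ideal of $\stmod$ with $\I=\I^2=\Sigma\I$. It is definable in $\Mod\Lambda$ and triangulated in $\stMod$. Intersections of local classes are local. If $\mathcal S$ consists of finite dimensional modules, then $\mathcal S^\perp$ is local, and so is ${}^\perp\mathcal S=(\tau^{-1}\mathcal S)^\perp$, by the Auslander-Reiten formula. By Krause's theorem~\cite{K1,K2}, $\X^\perp$ is local for every smashing $\X$. We call a local class \emph{thin} if all its finite dimensional modules are projective.

\section{Matrix problems}
\label{sec:matrix}

We use bimodule problems with a derivation, as in~\cite{CB1}, in the following form.

\begin{defn}
A \emph{two-term algebra} is a finite dimensional dg algebra $A=A^0\oplus A^1$, with differential $\partial$, together with orthogonal idempotents $e_1,\dots,e_n$ such that $\partial e_i=0$ and $A^0=\bigoplus ke_i\oplus\rad A^0$. The indices are its \emph{vertices}. For families of vector spaces $W=(W_i)$, $W'=(W'_i)$ and a subspace $N=\bigoplus e_jNe_i$ of $A$, put
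$$ N(W,W')=\bigoplus_{i,j}\Hom_k(W_i,W'_j)\otimes e_jNe_i . $$
A \emph{representation} is a family $W$ with a structure map $x_W\in A^1(W,W)$. For two representations define
$$ D\colon A^0(W,W')\to A^1(W,W'),\qquad D\varphi=\partial\varphi+x_{W'}\varphi-\varphi x_W . $$
The kernel of $D$ is the space of morphisms in the category $\Rep A$. The cokernel is denoted by $E(W,W')$, and the image of $N(W,W')$ in it by $E_N(W,W')$.
\end{defn}

The class $\tp\varphi$ of $\varphi\in A^0(W,W')$ modulo the radical is a family of linear maps $W_i\to W'_i$. The element $\varphi$ has a left or right inverse in $A^0(W',W)$ exactly when $\tp\varphi$ has one. Representations of dimension vector $\dd$ form an affine space $\rep(\dd)$. Their isomorphism classes are the orbits of the group of units of $A^0(k^\dd,k^\dd)$. This group is connected, and its character group has rank at most $n$.

A basis of $A^1$ adapted to the idempotents is the set of arrows of a quiver, possibly with oriented cycles. Let $H$ be its path algebra. Representations of $A$ are the same as $H$-modules, and $H$-linear maps are morphisms, but $\Rep A$ has more morphisms. \emph{Isomorphism always refers to $\Rep A$.} A \emph{matrix} $\sigma$ is a map between finitely generated projective right $H$-modules, and $\sigma(W)=\sigma\otimes_HW$.

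Send $W$ to the dg module $M=\bigoplus W_i\otimes e_iA$ with differential $\partial+x_W$. This identifies $\Rep A$ with the category of dg modules $M^0\oplus M^1$ such that $M^0$ is projective and $M^0\otimes_{A^0}A^1\to M^1$ is bijective. The latter is a definable class of modules over a finite dimensional algebra, so Section~\ref{sec:prelim} applies to $\Rep A$. The functor $\Mod H\to\Rep A$ preserves products and direct limits.

\begin{defn}
We call $A$ \emph{tame} if there is no morphism from a surface to some $\rep(\dd)$ whose values are indecomposable and which meets each isomorphism class in finitely many points. A class $\Z\subseteq\Rep A$ is \emph{enclosed} by a finite dimensional representation $C$ if every $W\in\Z$ admits morphisms
$$ C\otimes U\overset{v}\longrightarrow W\overset{u}\longrightarrow C\otimes U', $$
with $U,U'$ vector spaces, such that $\tp v$ is surjective and $\tp u$ is injective.
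\end{defn}

The basic example is $A_\Lambda$, with $A^0=\Lambda^{\mathrm{op}}\times\Lambda^{\mathrm{op}}$, $A^1=\rad\Lambda^{\mathrm{op}}$ and $\partial=0$. Its representations $W$ are the maps $x_W\colon P_1\to\rad P_0\subseteq P_0$ between projective $\Lambda$-modules. We write $\Ker W$ and $\Cok W$ for the kernel and cokernel of $P_1\to P_0$. The algebra $A_\Lambda$ is tame because $\Lambda$ is. Its path algebra $H$ is finite dimensional, so $\Rep A_\Lambda$ is enclosed by $H\oplus H^*$.

Let $N\subseteq A^1$ be a sub-bimodule, put $\bar A=A/N$, and write $\bar W$ for the reduction of $W$ modulo $N$. Every representation of $\bar A$ has lifts to $A$. Let $T_1,\dots,T_p$ be finite dimensional representations of $A$ whose reductions are indecomposable and pairwise non-isomorphic, and put $T=\bigoplus T_i$. The \emph{reduction of $A$ along $N$} with respect to this list is the two-term algebra $A'$ with
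$$ A'^0=\End_{\bar A}(\bar T),\qquad A'^1=N(T,T), $$
differential $D$, and vertices $T_1,\dots,T_p$.

\begin{lem} \label{lem:reduction}
The functor $(W,y)\mapsto(\bigoplus W_i\otimes T_i,\ \bigoplus 1\otimes x_{T_i}+y)$ identifies $\Rep A'$ with the definable class of all $W\in\Rep A$ such that $\bar W\in\Add\bar T$. Under this identification
$$ A'^1(W,W')=N(W,W'),\qquad A'^0(W,W')=D^{-1}N(W,W'), $$
and $E$ over $A'$ is $E_N$ over $A$. If $A$ is tame, so are $\bar A$ and $A'$. If $\Z\subseteq\Rep A'$ is enclosed over $A$ by $C$, and $\bar C\in\Add\bar T$, then $\Z$ is enclosed over $A'$.
\end{lem}

\begin{proof}
The formulas follow from the definitions and give full faithfulness. If $\bar W\cong\bigoplus W_i\otimes\bar T_i$, transport $x_W$ along this invertible element of degree zero to see that $W$ is in the image. A family violating tameness of $A'$ or $\bar A$ gives one for $A$, by the functor or by a linear choice of lifts.

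For the last claim, let $\xi_1,\dots,\xi_r$ be a basis of $N(C,T)$. Let $C'$ be $T\oplus C^r$ with $(\xi_1,\dots,\xi_r)$ added to its structure map. Given $W\in\Z$, choose $p\in A^0(W,T\otimes U)$ which is a split monomorphism over $\bar A$. Let $\rho$ be a left inverse of $u\colon W\to C\otimes U'$, and write $(Dp)\rho=\sum f_l\otimes\xi_l$ with $f_l\colon U'\to U$. Then $(p,-f_1u,\dots,-f_ru)\colon W\to C'\otimes U$ is a morphism over $A$ which splits over $\bar A$. So its top over $A'$ is injective. The other half is dual.
\end{proof}

The next two lemmas do not need tameness.

\begin{lem} \label{lem:dense}
The finite dimensional points are dense in the Ziegler spectrum of $\Rep A$.
\end{lem}

\begin{proof}
It suffices to show that a finitely presented $H$-module $Q$ is pure in the product of its finite dimensional quotients. Every finitely presented $H$-module has a finitely generated projective submodule of finite codimension~\cite[\S3]{AB}. In particular it is residually finite dimensional.

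Let $P\subseteq Q$ be such a submodule, $Q'$ a finitely presented right module, and $0\ne z\in Q'\otimes_HQ$. Suppose that $z$ vanishes in $Q'\otimes Q/P$. Then $z$ comes from some $z'\in Q'\otimes P$ outside the finite dimensional image $U$ of $\mathrm{Tor}_1^H(Q',Q/P)$. As $Q'$ is residually finite dimensional, $U+kz'$ embeds in $Q'\otimes P/\mathfrak aP$ for some ideal $\mathfrak a$ of finite codimension. Hence $z$ is non-zero in $Q'\otimes Q/\mathfrak aP$.
\end{proof}

\begin{lem} \label{lem:unbounded}
Let $\Theta$ be a coherent functor on $\Rep A$ which does not vanish on a limit class $\Z$. Then $\dim\Theta(V)$ is unbounded on finite dimensional indecomposables $V$.
\end{lem}

\begin{proof}
Suppose it is bounded by $c$. By constructibility the bound persists over any algebraically closed field $k'\supseteq k$. By Lemma~\ref{lem:dense}, no chain of coherent subfunctors of $\Theta$ has $c+1$ factors whose supports have a common point, over $k$ or over $k'$.

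Thus $\Theta$ has finite non-zero length in the category of coherent functors on $\Z$. By minimality this category has no proper non-zero Serre subcategory, so it is a length category. Hence $\Z=\Add G$ with $G$ generic. The division algebra $\Delta=\End G/\rad\End G$ is not $k$, so it contains a transcendental element $x$.

All $\End G$-submodules of powers of $\Theta(G)$ are pp-definable. Choose a subfunctor $\Psi\subseteq\Theta$ with $\Psi(G)\cong\Delta$. Right multiplication by $x$ is a pp-definable endomorphism of $\Psi(G)$. Let $t\in k'\setminus k$. Then $\Psi(G\otimes k')$ is free over $k(x)\otimes_kk'$, so $x-t$ is injective on it but not surjective. Take a point of $\langle G\otimes k'\rangle$ at which the cokernel of $x-t$ is non-zero. All factors of the chain $(x-t)^j\Psi$ are non-zero at this point, a contradiction.
\end{proof}

\section{Limit classes of tame matrix problems}
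\label{sec:split}

In this section $A$ is tame, $N\subseteq A^1$ is a sub-bimodule and $\bar A=A/N$. We show that a limit class which is still of infinite type modulo $N$ does not depend on $N$ at all.

\begin{lem} \label{lem:bound}
Let $C,V$ be finite dimensional representations such that $\bar C$ and $\bar V$ have no common summand. Let $\ell$ be the number of indecomposable summands of $\bar C\oplus\bar V$, with multiplicities, and let $\kappa=\dim A^0(C,C)$. Then $E_N(C,V)$ and $E_N(V,C)$ have dimension at most $(4\kappa+1)\ell^3$.
\end{lem}

\begin{proof}
By duality it is enough to treat $E_N(C,V)$. First let $\bar C$ and $\bar V$ be indecomposable. We claim that $\dim E_N(C,V)\le4\kappa$. Reduce along $N$ with respect to the list $C,V$, and call these vertices $1,2$. Then $E_N(C,V)=M/B$, where $M=e_2A'^1e_1$ and $B$ is the space of coboundaries. The local algebra $K=e_1A'^0e_1$ has dimension at most $\kappa$.

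Suppose that $\dim M/B>4\kappa$. Fix a composition series $M=M_0\supset M_1\supset\cdots$ of the bimodule $M$. For $j=1,\dots,5$ in turn, put $B_j=B+\sum_{l<j}\xi_lK\neq M$. Let $t_j$ be least with $M_{t_j}\not\subseteq B_j+M_{t_j+1}$. Choose $\xi_j\in M_{t_j}$ and a functional $\lambda_j$ which vanishes on $B_j+M_{t_j+1}$ and has $\lambda_j(\xi_j)=1$. Then $t_1<\dots<t_5$, so $\lambda_j(\xi_lK)=0$ for $l\ne j$.

For pairwise independent vectors $p_1,\dots,p_5\in k^2$, let $W(p)$ be the representation on $(k^5,k^2)$ whose structure map sends the $l$-th basis vector to $p_l\otimes\xi_l$. A morphism $\varphi\colon W(p)\to W(p')$ satisfies
$$ \partial\varphi_{21}+x_{W(p')}\varphi_{11}-\varphi_{22}x_{W(p)}=0 . $$
Let $(g,g')$ be its top. Evaluating at the $l$-th basis vector and applying $\lambda_j$, we get
$$ g_{jl}=0\quad(j<l),\qquad g'p_l=g_{ll}p'_l . $$
So $W(p)$ is indecomposable, and it determines the five points $[p_l]\in\mathbb P^1$ up to projective equivalence. Fixing three of them contradicts tameness. This proves the claim.

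In general, a reduction allows us to assume that $N=A^1$ and that $C$ and $V$ have disjoint supports and total dimension $\ell$. Take a composition series $A^1=N_0\supset N_1\supset\cdots$, and put $E_t=E_{N_t}(C,V)$. The number $\ell_t$ of indecomposable summands of $C\oplus V$ modulo $N_t$ does not increase with $t$. If $\ell_t=\ell_{t'}$ and $t<t'$, the indecomposable summands modulo $N_{t'}$ stay indecomposable modulo $N_t$. The claim for $A/N_{t'}$ then gives $\dim E_t/E_{t'}\le4\kappa\ell^2$. The number $\ell_t$ drops fewer than $\ell$ times, and always $\dim E_t/E_{t+1}\le\ell^2$.
\end{proof}

\begin{prop} \label{prop:null}
Let $W\in\Rep A$ be such that $\bar W$ belongs to a limit class of $\Rep\bar A$. Then $E_N(W,C)=0=E_N(C,W)$ for every finite dimensional $C$.
\end{prop}

\begin{proof}
The second equality follows from the first for $W^*$ over $A^{\mathrm{op}}$. Suppose that $E_N(W,C)\ne0$. We shall copy a witness of this many times into a finite dimensional representation with few summands modulo $N$.

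The map $D\colon A^0(W,C)\to A^1(W,C)$ is the dual of a map between finite sums of the spaces $W_i$. Some element in the kernel of the latter does not annihilate $N(W,C)$. Hence there are a finite dimensional graded subspace $W^0\subseteq W$ and a functional $\lambda$ on $A^1(W^0,C)$, non-zero on $N(W^0,C)$, such that $\lambda((D\varphi)|_{W^0})=0$ for all $\varphi\in A^0(W,C)$.

For a representation $V$, let $\Pi(V)$ be the set of $u\in A^0(W^0,V)$ for which there is $h\in N(W^0,V)$ with
\begin{equation} \label{eq:Pi}
\lambda((D\varphi)u)=\lambda(\varphi h)\qquad\text{for all }\varphi\in A^0(V,C).
\end{equation}
If $g\colon\bar V\to\bar V'$ is a morphism, then $gu\in\Pi(V')$, with witness $gh-(Dg)u$. So $\Pi$ is a functor on $\Rep\bar A$. Condition~\eqref{eq:Pi} is a finite system of linear equations over $H$, so $\Pi$ commutes with products and ultraproducts. A direct limit maps canonically to an ultraproduct of its terms. Therefore the subfunctor $\Pi$ of $A^0(W^0,-)$ also commutes with direct limits, and is coherent.

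For $0\ne c\in W^0$ put $\Theta_c(V)=\{(\tp u)c\mid u\in\Pi(V)\}$. This functor is coherent, and $c\in\Theta_c(W)$. Let $r=\dim W^0$. We claim that for every $s$ there is a finite dimensional $\bar V$ with at most $r$ indecomposable summands, all of dimension greater than $\dim C$, such that $\dim\Theta_c(V)\ge s$ for all $c\ne0$.

We prove this for $c$ in a subspace $U\subseteq W^0$, with at most $\dim U$ summands, by induction. Choose $V$ which works for a hyperplane of $U$ and for $2s$. The function $c\mapsto\dim\Theta_c(V)$ is subadditive. So the vectors of $U$ at which it is smaller than $s$ lie on one line. Lemma~\ref{lem:unbounded} provides one more summand for that line.

Take $V$ with $\dim\Theta_c(V)\ge rs$ for all $c\ne0$. There are $u_1,\dots,u_s\in\Pi(V)$ such that $u=(u_1,\dots,u_s)\colon(W^0)^s\to V$ has injective top. This is the usual argument for locally linearly dependent operators, compare~\cite{BS}. Let $U$ be the sum of the images of the tops chosen so far, and choose the next $u_j$ so that $W^0\to V/U$ has maximal rank. If $c\ne0$ were in the kernel, maximality would give $\Theta_c(V)\subseteq U+\Img\tp u_j$, a space of dimension less than $rs$.

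Let $\rho$ be a left inverse of $u$, and let $h=(h_1,\dots,h_s)$ consist of witnesses. Add $h\rho\in N(V,V)$ to the structure map of $V$, and call the result $V'$. By~\eqref{eq:Pi}, the functionals $\xi\mapsto\lambda(\xi u_j)$ vanish on the image of $D$ in $A^1(V',C)$. They are linearly independent on $N(V',C)$. Thus $\dim E_N(V',C)\ge s$, while $\bar V'=\bar V$. For large $s$ this contradicts Lemma~\ref{lem:bound}.
\end{proof}

\begin{thm} \label{thm:split}
Let $\Z\subseteq\Rep A$ be an enclosed limit class which is not of finite type modulo $N$, and let $W\in\Z$. Then every lift of $\bar W$ belongs to $\Z$, and $E_N(W,C)=0=E_N(C,W)$ for all finite dimensional $C$.
\end{thm}

\begin{proof}
The definable class generated by the reductions of objects of $\Z$ contains a limit class $\Z_1$. We show that every $W_1$ with $\bar W_1\in\Z_1$ lies in $\Z$. By minimality $\Z$ is then the preimage of $\Z_1$, and Proposition~\ref{prop:null} finishes the proof.

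Passing to the double dual, we may assume that $\bar W_1$ is pure-injective. Then there are $W'\in\Z$ and morphisms $\iota\colon\bar W_1\to\bar W'$ and $p\colon\bar W'\to\bar W_1$ with $p\iota=1$. Let $C\otimes U\overset v\to W'\overset u\to C\otimes U'$ be enclosing morphisms, and let $\rho$ be a left inverse of $u$. By Proposition~\ref{prop:null}, the element $(Dp)\rho\in N(C\otimes U',W_1)$ is of the form $D\psi$. So $p-\psi u$ is a morphism over $A$. Dually, some $\iota-v\psi'$ is a morphism over $A$.

Their composite is $1-\theta$, where $\theta$ factors over $\bar A$ through $\Add\bar C$. As $\bar W_1$ has no finite dimensional summand, all composites $\bar C\to\bar W_1\to\bar C$ are radical. Hence $\theta$ is nilpotent, and $W_1$ is a summand of $W'$.
\end{proof}

\section{Reduction along a limit class}
\label{sec:tower}

Fix a non-generic limit class $\Z\subseteq\Rep A_\Lambda$. We construct tame two-term algebras $A_0=A_\Lambda,A_1,A_2,\dots$, each a reduction of the preceding one, such that $\Z$ is an enclosed limit class in every $\Rep A_m$. A representation of $A_m$ is also regarded as one of each earlier algebra.

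A composition series of the bimodule $A_m^1$ has consecutive terms $N'_m\subset N_m$ such that $\Z$ is of finite type modulo $N_m$ but not modulo $N'_m$. Choose an element $b_m\in e_{Y_m}N_me_{X_m}$ spanning $N_m/N'_m$; this defines vertices $X_m$ and $Y_m$. Let $A_{m+1}$ be the reduction along $N_m$ with respect to a list $T$. We take the list large enough for Lemma~\ref{lem:reduction} to apply to $\Z$, and we include all one-dimensional representations with zero structure map. Then
$$ A_{m+1}^1=B_{m+1}\oplus N'_m(T,T),\qquad B_{m+1}=\Hom_k(T_{X_m},T_{Y_m})\otimes b_m . $$
Put $\bar A_{m+1}=A_{m+1}/N'_m(T,T)$. The class $\Z$ is not of finite type over $\bar A_{m+1}$, since it is not over $A_m/N'_m$.

We make two conventions for the next step. The composition series passes through $N'_m(T,T)$, and above this term it is built from composition series of the $A^0_{m+1}$-modules $T_{X_m}$ and $T_{Y_m}$. Hence $N'_{m+1}\supseteq N'_m(T,T)$, and we can take $b_{m+1}=f\otimes b_m$ with $f$ of rank one. Secondly, the representations in the next list have structure maps with coefficients in $B_{m+1}$. By Theorem~\ref{thm:split}, an object of $\Z\subseteq\Rep A_{m+1}$ remains in $\Z$ when its structure map is replaced by its component in
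\begin{equation} \label{eq:B}
B_{m+1}(W,W)=\Hom_k(W_{X_m},W_{Y_m})\otimes b_m .
\end{equation}

The \emph{weight} $w(T)$ of a vertex is its total dimension over $A_0$. A vertex is \emph{active} if it lies in the support of one, and hence of every, non-zero object of $\Z$. The vertices $X_m$ and $Y_m$ are active. An active vertex $T$ of $A_{m+1}$ has $T_{X_m}\ne0$ or $T_{Y_m}\ne0$, for otherwise~\eqref{eq:B} yields an object of $\Z$ with summand $T$.

Since $(X_{m+1})_{X_m}\ne0$, the weights $w(X_m)$ do not decrease. If they are bounded, then $X_{m+1}$ is one-dimensional over $A_m$ for large $m$. The same holds for $Y_m$.

Suppose that $w(X_m)$ is bounded and $X_m\ne Y_m$ for large $m$. Then no arrow of $\bar A_m$ ends at $X_m$. So for any representation $V$ of $A_m/N_m$, every functional on $V_{X_m}$ is a morphism to the simple representation $X_{m+1}$. Thus, for large $m$,
\begin{equation} \label{eq:source}
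e_{X_m}\bar A_m^1=0,\qquad \bar A_m^1=\bar A_m^1e_{X_m}A_m^0 .
\end{equation}
There is a dual statement for $Y_m$.

\begin{lem} \label{lem:weights}
At least one of $w(X_m)$ and $w(Y_m)$ tends to infinity.
\end{lem}

\begin{proof}
Suppose that both are bounded. Then either $X_m\ne Y_m$ for all large $m$, or $X_m=Y_m$ for all large $m$. In the first case~\eqref{eq:source} and its dual show that $b_m$ generates the bimodule $\bar A_m^1$. So $N_m=A_m^1$, and the quiver of $A_m/N'_m$ has a single arrow, which is not a loop. This is of finite type, a contradiction.

In the second case, fix a large $m$. We may normalize so that $b_{l+1}=1\otimes b_l$ for $l\ge m$. For $\nu\ge2$, take a non-zero $W\in\Z$ over $A_{m+\nu}$ with structure map of the form~\eqref{eq:B}. The spaces $F_j=W_{X_{m+j}}$ form a chain $F_0\supseteq\dots\supseteq F_\nu\ne0$, with complements given by the other vertices. So, over $A_m$,
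$$ W=W^0\oplus\dots\oplus W^\nu,\qquad W^{\ge j}=F_j\quad(j\ge1). $$
Choose the arrows of $A_m$ so that $b_m$ is one of them, and call it $t$. The structure map of $W$ is the sum of the contributions of the successive lists and of the last term~\eqref{eq:B}. The first contribution is supported on $W^0$. Each later one involves only $t$ and is supported on some $W^{j-1}\oplus W^j$. Hence
$$ tW^j\subseteq W^{j-1}+W^j+W^{j+1}, $$
while the other arrows kill $W^{\ge1}$ and have images in $W^0$.

The representation $k(t)$, placed at $X_m$, is not in $\Z$. So there are matrices $\alpha,\beta,\gamma$ such that the implication $\beta v=0\Rightarrow\gamma v\in\Img\alpha$ holds in $\Z$ and fails in $k(t)$. Choose a column $q$ and a row $r$ over $k[t]$ such that, on $k(t)$, we have $\beta q=0$, $r\alpha=0$ and $r\gamma q=p\ne0$. For some $j_0$ independent of $\nu$, the entries of $\beta q$, $r\alpha$ and $r\gamma q-p$ kill $W^{\ge j_0}$ and have images in $W^{<j_0}$. Applying the implication to $qv$ gives $pv\in W^{<j_0}$ for $v\in W^{\ge j_0}$. Thus $p$ kills $W^{\ge j_0+e}$, where $e=\deg p$.

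If $\nu$ is large, there is $j>j_0+e$ with $j+2e\le\nu$ such that $W^{\ge j}$ and $W^{\ge j+2e}$ have the same annihilator $(p')$ in $k[t]$. Choose $v\in W^{\ge j+2e}$ with this annihilator. The $H$-submodule $W'=W^{<j}+k[t]W^j$ lies in $W^{<j+e}$, and the $H$-submodule $k[t]v$ lies in $W^{\ge j+e}$. So $k[t]v\cong k[t]/(p')$ embeds in $W/W'$. The latter is a module over the self-injective ring $k[t]/(p')$. Hence $k[t]v$ is a non-zero finite dimensional summand of $W$, a contradiction.
\end{proof}

\begin{lem} \label{lem:pieces}
\begin{enumerate}
\item There are active vertices $T^m$ of $A_{m+1}$ such that $\dim T^m_{X_m}+\dim T^m_{Y_m}=o(w(T^m))$.
\item Fix $c$ and let $m$ be large. If a non-zero representation $V$ of $A_m$ is supported on active vertices of weight at most $c$, then $E(V,W)\ne0$ or $E(W,V)\ne0$ for some $W\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $w(T)\ge w(i)\dim T_i$ for each vertex $i$. If both $w(X_m)$ and $w(Y_m)$ tend to infinity, this gives (1), and (2) is vacuous. By duality and Lemma~\ref{lem:weights}, it remains to treat the case where $w(X_m)$ is bounded and $w(Y_m)\to\infty$.

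Let $T\ne X_{m+1}$ be an active vertex of $A_{m+1}$. It is indecomposable modulo $N_m$, where no arrow ends at $X_m$. So the structure map of $T$, a map $T_{X_{m-1}}\to T_{Y_{m-1}}$, is injective on $T_{X_m}$. Therefore
$$ \dim T_{X_m}\le\dim T_{Y_{m-1}}\le w(T)/w(Y_{m-1}). $$
This gives (1) with $T^m=Y_{m+1}$. It also shows that, for large $m$, the only active vertex of $A_m$ which can have weight at most $c$ is $X_m$.

Thus $V$ in (2) becomes a direct sum of copies of the simple representation $X_m$ over $\bar A_m$. Suppose that $E(V,W)=0$ for all $W\in\Z$. Then $E(X_m,W)=0$ over $\bar A_m$. By~\eqref{eq:source}, every element of $\bar A_m^1(W',W)$, for any $W'$, is pulled back along a morphism from $W'$ to a sum of copies of $X_m$. So $E(-,W)=0$ over $\bar A_m$. Hence the enclosing morphism $W\to C\otimes U'$ splits over $\bar A_m$, and $\Z$ is of finite type there, a contradiction.
\end{proof}

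\begin{lem} \label{lem:approx}
Fix $m$. There are non-zero finite dimensional representations $V^l$ of $A_m$ with the following property. If a matrix $\sigma$ is surjective on all objects of $\Z$, then $\dim\Cok\sigma(V^l)=o(\dim V^l)$. If it is injective on all of them, then $\dim\Ker\sigma(V^l)=o(\dim V^l)$.
\end{lem}

\begin{proof}
Take $V^l=T^l$ for $l\ge m$. By the usual linearization, which changes neither kernels nor cokernels, we may assume that the entries of $\sigma$ have degree at most one. Take a non-zero $W\in\Z$ over $A_{l+1}$ with structure map $y$ of the form~\eqref{eq:B}. Over $A_m$ it is the direct sum $\bigoplus_TW_T\otimes T$ with $y$ added to the structure map.

The element $b_l$ is a rank one map tensored with $b_m$. So the image of $y$ lies in $\bigoplus W_T\otimes I_T$ for subspaces $I_T\subseteq T$ of dimension $\dim T_{Y_l}$. If $\sigma(W)$ is surjective and $W_T\ne0$, it follows that $\dim\Cok\sigma(T)\le c\dim T_{Y_l}$, with $c$ depending only on $\sigma$. Dually, injectivity gives $\dim\Ker\sigma(T)\le c\dim T_{X_l}$. Now use Lemma~\ref{lem:pieces}(1).
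\end{proof}

Neither $\Cok$ nor $\Ker$ is exact on $\Rep A_\Lambda$. This is remedied further along the sequence.

\begin{lem} \label{lem:exact}
For some $A=A_{m_0}$ there are a class $\OO$ with $\Z\subseteq\OO\subseteq\Rep A$ and a functor $\Phi\colon\Rep A\to\Mod\Lambda$ such that:
\begin{enumerate}
\item $\OO$ is closed under isomorphisms and is defined by the surjectivity or the injectivity of a matrix;
\item on $\Mod H$, the functor $\Phi$ is exact and preserves products and direct limits;
\item $\Phi|_\OO=\Cok$ or $\Phi|_\OO=\Ker$;
\item $E(V,W)$ embeds in $\Ext^1_\Lambda(\Cok V,\Cok W)$ for $V,W\in\OO$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $w(X_m)>1$ for some $m$, and put $m_0=m+1$. The representation $C=(\Lambda\to0)$ is supported on vertices of weight one at every stage. So $N_m(C,W)=N'_m(C,W)$. By Theorem~\ref{thm:split}, the class $\OO=\{W\in\Rep A\mid E(C,W)=0\}$ contains $\Z$.

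Write $W=(P_1\to P_0)$. The complex $A_0^0(C,W)\to A_0^1(C,W)$ is $P_1\to\rad P_0$, and $A^0(C,W)\to A^1(C,W)$ is a subcomplex of $\Lambda$-modules. By Lemma~\ref{lem:reduction} the induced map
$$ P_1/A^0(C,W)\longrightarrow P_0/A^1(C,W) $$
is injective. Both terms have the form $\bigoplus W_i\otimes Q_i$ with $Q_i$ finite dimensional. So the cokernel $\Phi(W)$ satisfies (2), and it equals $\Cok W$ on $\OO$.

Otherwise $w(Y_m)>1$ for some $m$. Put $m_0=m+1$, $C=(0\to\Lambda)$ and $\OO=\{W\mid E(W,C)=0\}\supseteq\Z$. Let $K_q\subseteq P_q$ be the common kernel of $A^q(W,C)\subseteq\Hom_\Lambda(P_q,\Lambda)$. By Lemma~\ref{lem:reduction}, $\Hom_\Lambda(-,\Lambda)$ takes $K_1\to K_0$ to an injective map. As $\Lambda$ is an injective cogenerator, $K_1\to K_0$ is surjective. Its kernel $\Phi(W)$ satisfies (2) and equals $\Ker W$ on $\OO$.

For (4), the space $E(V,W)$ embeds in the space of homotopy classes of maps $V\to W[1]$. There, $\Ext^1_\Lambda(\Cok V,\Cok W)$ consists of the classes with zero connecting map $\Ker V\to\Cok W$. An element of $A^1(V,W)$ defines an extension of $H$-modules inside $\OO$. Its connecting map is zero by (2) and (3).
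\end{proof}

\section{Thick subcategories and determinants}
\label{sec:det}

We now turn approximate solutions, as in Lemma~\ref{lem:approx}, into exact ones.

\begin{lem} \label{lem:cone}
For a matrix $\sigma$ over a path algebra there are finitely many integral linear forms $l_j$ with the following properties. If $V$ has dimension vector $\dd$, then $l_j(\dd)\le\dim\Cok\sigma(V)$. If all $l_j(\dd)\le0$, then $\sigma(V)$ is surjective for some $V$ whose dimension vector is a positive multiple of $\dd$. The dual statement holds for kernels.
\end{lem}

\begin{proof}
After linearization, $\sigma(V)=\sum_a\sigma_a\otimes V_a\colon\bigoplus M_i\otimes V_i\to\bigoplus M'_i\otimes V_i$, where $a$ runs over arrows and trivial paths. For a graded subspace $L\subseteq M$ put $L'=\sum\sigma_aL$ and
$$ l_L(\dd)=\sum_i d_i\bigl(\dim(M'/L')_i-\dim(M/L)_i\bigr). $$
These are finitely many forms, and they bound the cokernel from below.

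Let $\mathcal B$ be the space of maps $\sum\sigma_a\otimes Z_a$ with all $Z_a$ arbitrary, of the sizes given by $\dd$. By the theorem on non-commutative rank~\cite{FR,IQS}, some $\mathcal B\otimes M_r(k)$ contains a map of rank $r\cdot\min_U(\operatorname{codim}U+\dim\mathcal BU)$. The largest subspace $U$ attaining the minimum is stable under $\prod\mathrm{GL}(d_i)$, so it has the form $\bigoplus L_i\otimes k^{d_i}$. If all $l_L(\dd)\le0$, the general map in $\mathcal B\otimes M_r(k)$ is therefore surjective. Its components $Z_a$ at trivial paths are invertible and can be normalized to identities.
\end{proof}

\begin{prop} \label{prop:closing}
Let $A$ be tame, and let $\W,\OO\subseteq\Rep A$ be closed under isomorphisms. Assume that:
\begin{enumerate}
\item $\W$ is definable in $\Mod H$ and has the two-out-of-three property for short exact sequences;
\item $\OO$ is defined by the surjectivity or injectivity of finitely many matrices;
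\item the conclusion of Lemma~\ref{lem:approx} holds with $\W\cap\OO$ in place of $\Z$.
\end{enumerate}
Then $\W\cap\OO$ contains a non-zero representation which is defined, and finite dimensional, over an extension field of $k$.
\end{prop}

\begin{proof}
As $H$ is hereditary, a map $V\to W$ with image $I$ gives an exact sequence $0\to V\to I\oplus V'\to W\to0$. So $\W$ is an extension closed abelian subcategory of $\Mod H$, closed under products and coproducts. By~\cite[Theorem B]{KSt}, such a subcategory is the module category of a universal localization. Thus $\W$ is defined by the bijectivity of the set $\Xi$ of all matrices which are bijective on it. The set $\Xi$ is directed by direct sums, and ``large'' refers to this order.

For $\sigma\in\Xi$ there is $\sigma^+\in\Xi$ such that
\begin{equation} \label{eq:plus}
\sigma^+(V)\text{ bijective},\ V'\cong V\quad\Longrightarrow\quad\sigma(V')\text{ bijective}.
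\end{equation}
Otherwise ultraproducts of counterexamples would give two isomorphic representations, only one of which lies in $\W$.

Let $\Gamma_\sigma$ be the monoid of dimension vectors of those $V\in\OO$ for which $\sigma(V)$ is bijective. If $\dd\ne0$ lies in every $\Gamma_\sigma$, the generic point of $\rep(\dd)$ is the required representation. Assume therefore that $\bigcap\Gamma_\sigma=0$.

\emph{Step 1: cones.} By Lemma~\ref{lem:cone}, $\Gamma_\sigma$ spans a rational polyhedral cone $K_\sigma\subseteq\mathbb R^n$. This cone contains every limit point of the normalized dimension vectors of the $V^l$, so it is non-zero. Choose a subspace $L$ of least dimension such that $L\cap K_\sigma$ is a non-zero face of $K_\sigma$ for all large $\sigma$. From now on consider only such $\sigma$, and replace $\Gamma_\sigma$ and $K_\sigma$ by their intersections with $L$.

By minimality each $\Gamma_\sigma$ spans $L$, and each proper face of $K_\sigma$ meets $K_{\sigma'}$ trivially for large $\sigma'$. So $K_{\sigma'}\setminus0$ lies in the relative interior of $K_\sigma$. By our assumption, the non-zero elements of $\Gamma_{\sigma'}$ become arbitrarily long. The monoid $\Gamma_\sigma$ contains all elements of the group it generates that lie in some translate of $K_\sigma$. It follows that
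\begin{equation} \label{eq:deep}
\text{if }\dd_0\in\Gamma_\sigma,\text{ then }\Gamma_{\sigma'}\setminus0\subseteq\dd_0+\Gamma_\sigma\text{ for large }\sigma'.
\end{equation}

Moreover, each $\Gamma_\sigma$ contains a vector whose general representation is indecomposable. Indeed, take $0\ne\dd\in\Gamma_{\sigma\oplus\sigma^+}$. There is a decomposition $\dd=\sum\dd_j$ into such vectors, such that the general point of $\rep(\dd)$ is isomorphic to a sum of points of the $\rep(\dd_j)$. By~\eqref{eq:plus}, and since we passed to a face, all $\dd_j$ lie in $\Gamma_\sigma$.

\emph{Step 2: relations among determinants.} Call $\sigma_1,\dots,\sigma_r\in\Xi$ \emph{dependent} if there are a non-trivial Laurent monomial in the functions $\det\sigma_i$ and a large $\sigma$ such that the monomial is constant on each $\rep(\dd)$ with $\dd\in\Gamma_\sigma$. We claim that any $n+2$ matrices are dependent.

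Let $\sigma$ contain them as summands. For $\dd\in\Gamma_\sigma$, let $Z_\dd$ be the closure of the image of the rational map $(\det\sigma_i)_i$ from $\rep(\dd)$ to the torus $\mathbb T=(k^\times)^{n+2}$. It is irreducible. Taking direct sums shows that $Z_\dd Z_{\dd'}$ lies in a translate of $Z_{\dd+\dd'}$.

Let $\sigma'$ be large, and let $\dd\in\Gamma_{\sigma'}$ have indecomposable general representation. By~\eqref{eq:plus}, all translates of the hypersurface $\det\sigma_i=0$ under the connected group acting on $\rep(\dd)$ lie in the hypersurface $\det\sigma_i^+=0$. So its components are invariant, and $\det\sigma_i$ is a semi-invariant. The $n+2$ weights satisfy two independent relations, which give two invariant monomials. These are algebraically dependent: otherwise they would be quasi-finite on a surface of indecomposable representations, against tameness. Hence $Z_\dd\ne\mathbb T$.

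By~\eqref{eq:deep}, it follows that $Z_{\dd_0}\ne\mathbb T$ for every $\dd_0\in\Gamma_\sigma$. Choose $\dd_0$ with $\dim Z_{\dd_0}$ maximal. For any $\dd\in\Gamma_\sigma$, the translates $zZ_{\dd_0}$ with $z\in Z_\dd$ all coincide. So $Z_\dd$ lies in a coset of the stabilizer of $Z_{\dd_0}$, a proper closed subgroup of $\mathbb T$. A non-trivial character vanishing on this subgroup proves the claim.

\emph{Step 3.} Choose a maximal independent family $\sigma_1,\dots,\sigma_r$, and a non-zero $V\in\OO$, with dimension vector $\dd\in L$, on which all $\sigma_i$ are bijective. Let $\sigma\in\Xi$. For large $\sigma'$ there is a relation
$$ (\det\sigma)^a=\mathrm{const}\cdot\prod(\det\sigma_i)^{a_i},\qquad a>0, $$
with non-zero constant, in each dimension from $\Gamma_{\sigma'}$. Since $\Gamma_{\sigma'}$ spans $L$, there are $s>0$ and $\dd'\in\Gamma_{\sigma'}$ with $s\dd+\dd'\in\Gamma_{\sigma'}$. Evaluate the relation at $V^s\oplus V'$, with $V'$ general in $\rep(\dd')$. We find that $\sigma(V)$ is bijective. Thus $\dd\in\bigcap\Gamma_\sigma$, a contradiction.
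\end{proof}

\section{Idempotent ideals and generic modules}
\label{sec:generic}

We return to $\stMod$. We need \v S\v tov\'\i\v cek's theorem~\cite[Theorem 8]{St}: each morphism in an idempotent ideal of $\mathrm{mod}\,\Lambda$ is the sum of a morphism generated by identities from the ideal and a morphism in the transfinite radical. The latter is contained in $\rad^\omega=\bigcap_n\rad^n$.

\begin{lem} \label{lem:tube}
Let $\U$ be a local class and $G\in\U$ a generic module. Then each of the modules $S_\lambda$ attached to $G$ belongs to $\U$ or to ${}^\perp\U$.
\end{lem}

\begin{proof}
Let $\U=\I^\perp$. If $\I$ contains the identity of some $S_\lambda[n]$, then $S_\lambda[n]\in{}^\perp\U$. So $S_\lambda\in{}^\perp\U$, since it lies in the thick subcategory generated by $S_\lambda[n]$.

Suppose that $\I$ contains none of these identities. Apply the theorem just quoted to the preimage of $\I$ in $\mathrm{mod}\,\Lambda$. As the tube is a component, every morphism of this ideal with target $S_\lambda[n]$ lies in $\rad^\omega$. Morphisms in $\rad^\omega$ lift along right almost split maps to morphisms in $\rad^\omega$. By induction on $n$ and the mesh relations, they lift in the same way along $S_\lambda[n+1]\to S_\lambda[n]$. So every morphism of $\I$ with target $S_\lambda[n]$ lifts to $\hat M=\varprojlim S_\lambda[n]$.

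Write a morphism of $\I$ with target $S_\lambda$ as $gff'$ with all three factors in $\I$, and lift $g$ to a map $\hat g$ into $\hat M$. Inverting $x-\lambda$ on $\hat M$ gives an object of $\Add G\subseteq\U$. Hence $\hat gf$ is killed by some $(x-\lambda)^n$. So $\hat gf=\delta w$, where $\delta\colon\Sigma^{-1}S_\lambda[n]\to\hat M$ is the connecting map. Now $\Sigma(wf')\in\I$ lifts to $\hat M$, so $\delta wf'=0$. Thus $gff'=0$, and $S_\lambda\in\U$.
\end{proof}

For the rest of the section, $\U$ is a thin local class and $G\in\U$ is generic. Fix $\lambda_0$ with $h(\lambda_0)\neq0$, and put $t=(x-\lambda_0)^{-1}$, $R=k[t]$ and $K=k(t)$. An $R$-module is \emph{bounded} if a non-zero polynomial kills it.

By choosing $\Lambda$-stable lattices at the missing points, extend $M_G$ to a vector bundle $\mathcal M$ on $\mathbb P^1$ with an action of $\Lambda$. Let $M$ be its module of sections over $\mathbb P^1\setminus\{\lambda_0\}$, so that $M\otimes_RK=G$. For large $n$, the quotient of $M$ by $C=H^0(\mathcal M(n\lambda_0))$ is filtered by copies of $S_{\lambda_0}$. It lies in ${}^\perp\U$ by Lemma~\ref{lem:tube}. Hence the functor
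$$ F=[M,-]\colon\U\longrightarrow\Mod R $$
agrees with $[C,-]$ and is coherent. If $G'\in\U$ is generic, then $F(G')$ is finite dimensional over a field of endomorphisms of $G'$. So it is the direct sum of a bounded module and a $K$-vector space. Note also that $\Sigma$ permutes the generic modules in $\U$, since syzygies of $G$ can be computed over $\Lambda\otimes K$.

A free resolution of an $R$-module $N$ gives a natural exact sequence
\begin{equation} \label{eq:uct}
0\to\Ext^1_R(N,F(\Sigma^{-1}W))\to[M\otimes_RN,W]\to\Hom_R(N,F(W))\to0 .
\end{equation}

\begin{prop} \label{prop:generic}
Let $W\in\U$.
\begin{enumerate}
\item $[W,G\otimes_KE]\cong\Hom_R(F(W),E)$, naturally in $W$ and in the $K$-vector space $E$. Moreover $[G,G]=F(G)\otimes_RK=K$.
\item $G\notin\langle W\rangle$ if and only if $F(W)$ is bounded, if and only if $[W^I,G]=0$ for all sets $I$.
\item There are morphisms $\pi_W\colon W\to M\otimes_RF(W)$ and $\iota_W\colon M\otimes_RF(W)\to W$, and $\kappa\in K^\times$ independent of $W$, such that
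$$ g\,\iota_W\,q\,\pi_W=\kappa q\,g\qquad\text{for all }g\in[W,G],\ q\in R. $$
For a family $(W_i)$ in $\U$, the same formula holds for the products of the $\pi_{W_i}$ and of the $\iota_{W_i}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $\Lambda_R=\Lambda\otimes R$. For a $\Lambda_R$-module $N$, the resolution $0\to M\otimes_kR\to M\otimes_kR\to M\to0$ gives an exact sequence in Tate cohomology
\begin{equation} \label{eq:tate}
\underline{\Hom}_{\Lambda_R}(M,N)\to[M,N]\xrightarrow{t_M-t_N}[M,N]\overset{\delta}\to\Ext^1_{\Lambda_R}(M,N)\to[M,\Sigma N]\xrightarrow{t_M-t_N}\cdots
\end{equation}
Take $N=W\otimes_kR$. Since $F$ preserves coproducts, we obtain $F(W)\cong\Ext^1_{\Lambda_R}(M,W\otimes_kR)$.

Let $P_\bullet$ be a complete resolution of $M$ by finitely generated projective $\Lambda_R$-modules. Put $\nu P=\Hom_R(\Hom_{\Lambda_R}(P,\Lambda_R),R)$ and $M'=\Ker(\nu P_1\to\nu P_0)$. For an injective $R$-module $E$ we have
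$$ \Hom_R(\Hom_{\Lambda_R}(P_\bullet,W\otimes_kR),E)\cong\Hom_\Lambda(W,\nu P_\bullet\otimes_RE), $$
and $\nu P_\bullet\otimes_RE$ is an acyclic complex of injective $\Lambda$-modules. Taking homology gives a natural isomorphism
\begin{equation} \label{eq:AR}
\Hom_R(F(W),E)\cong[W,M'\otimes_RE].
\end{equation}
Almost all fibres of $M'$ are stably $\tau S_\lambda\cong S_\lambda$, and $\Hom_{\Lambda_R}(M',M)$ commutes with passage to almost all fibres. So there is a bimodule map $\alpha\colon M'\to M$ which is a stable isomorphism on some fibre, and hence on the generic fibre. This proves the first assertion.

By Yoneda's lemma, the isomorphism for $E=K$ has the form $g\mapsto\varepsilon F(g)$ with $\varepsilon\colon F(G)\to K$. By~\eqref{eq:uct}, $[G,G]$ is the torsion-free divisible part of $F(G)$. The restriction of $\varepsilon$ to $[G,G]$ is $K$-linear on both sides. Write $[G,G]=K\oplus J$, with $J$ the nilpotent radical, and suppose that $J\ne0$.

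If $u\ne0$ and $uJ=Ju=0$, then $\varepsilon F(u)\neq0$ implies $\varepsilon(u)\ne0$. Choose such a $u$ in $J$. The element $tu-ut$ is also annihilated by $J$, and $\varepsilon$ kills it, so it is zero. By~\eqref{eq:tate} for $N=G$, the element $u$ comes from a nilpotent $\Lambda\otimes K$-endomorphism $\tilde u$ of $G$. As $\varepsilon$ kills the image of $t_M-t_G$, we have $\tilde u_*\delta(1)=\delta(u)\ne0$.

On the other hand, $\delta(1)$ specializes, up to non-zero scalars, to the almost split sequences $0\to S_\lambda\to S_\lambda[2]\to S_\lambda\to0$, and $\tilde u$ specializes to nilpotent endomorphisms. So $\tilde u_*\delta(1)$ vanishes on almost all fibres, and hence generically. This contradiction shows that $J=0$.

(2) The module $F(W)$ is bounded exactly when all $F(W^I)=F(W)^I$ are torsion. So the last two conditions are equivalent by (1). If a polynomial kills $F(W)$, it kills $F$ on $\langle W\rangle$, and $G\notin\langle W\rangle$. If $F(W^I)$ is not torsion, then by (1) a non-zero multiple of the inclusion $M\to G$ factors stably through $W^I$. Let $\Theta$ be a coherent functor vanishing on $W$ and on $\Lambda$. Then $\Theta(M)\to\Theta(G)=\Theta(M)\otimes_RK$ is zero, so $\Theta(G)=0$. As $G$ is indecomposable and not projective, $G\in\langle W\rangle$.

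(3) Put $N=F(W)$. By~\eqref{eq:uct} there is $\iota_W$ inducing the identity of $N$. Take an injective resolution $0\to N\to E^0\to E^1\to0$. Under~\eqref{eq:AR} the inclusion of $N$ corresponds to a map $W\to M'\otimes E^0$, which lifts to $\pi'\colon W\to M'\otimes N$. For every $\gamma\colon N\to K$, the map $(1\otimes\gamma)\pi'$ then corresponds to $\gamma$. These properties of $\iota_W$ and $\pi'$ pass to products.

Given $g$, let $\gamma$ be the composite $N\to F(G)\to F(G)\otimes_RK=K$. By~\eqref{eq:uct}, the difference $g\iota_W-1\otimes\gamma$ is killed by a non-zero $p\in R$ acting on $N$, where $p$ depends only on the bounded parts of $F(G)$ and $F(\Sigma^{-1}G)$. Put $\pi_W=(\alpha\otimes p)\pi'$. Under (1), $g\iota_Wq\pi_W$ corresponds to $pq\gamma$, and $g$ corresponds to $\varepsilon(1)\gamma$. So $\kappa=p/\varepsilon(1)$ works.
\end{proof}

\begin{cor} \label{cor:generic}
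\begin{enumerate}
\item Non-isomorphic generic modules $G,G'\in\U$ satisfy $[G',G^{(I)}]=0$, and $[G,G^{(I)}]=K^{(I)}$. If $\G$ is a finite set of generic modules in $\U$, then $\Add(\G\cup\{\Lambda\})$ is definable and closed under extensions.
\item If $W\in\U$ and $\langle W\rangle$ contains no generic module, then $W\in G^\perp\cap{}^\perp G$.
\item $G$ is not in the Ziegler closure of the other generic modules in $\U$.
\end{enumerate}
\end{cor}

\begin{proof}
The formulas in (1) follow from parts (1) and (2) of the proposition. They show that the stable category of direct sums of copies of modules from $\G\cup\Sigma\G$ is semisimple. This gives closure under extensions.

In (2), all $[W^I,\Sigma^iG]$ vanish. So all $F(\Sigma^iW)$ are bounded, and~\eqref{eq:uct} with $N=K$ gives $W\in G^\perp$.

For (3), let $G'\in\U$ be another generic module. Since $F(G')$ is bounded, $\iota_{G'}\pi_{G'}$ factors through a direct sum of finite dimensional modules. So it is not invertible, and it is zero because $[G',G']$ is a field. By part (3) of the proposition, $[W,G]=0$ for every product $W$ of such modules $G'$. Now apply part (2).
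\end{proof}

\section{Telescope conjecture for tame algebras}
\label{sec:main}

We can now put the matrix problems to use.

\begin{prop} \label{prop:nolimit}
Every limit class contained in a thin local class $\U$ is generic.
\end{prop}

\begin{proof}
Suppose that $\Z_0\subseteq\U$ is a non-generic limit class. Its preimage under $\Cok$ contains a limit class $\Z\subseteq\Rep A_\Lambda$. This class is not generic, since $\Z_0$ has no non-zero endofinite object. Take $A_m$, $m_0$, $\OO$ and $\Phi$ from Section~\ref{sec:tower}, and put $\W=\Phi^{-1}(\U)$. Stably $\Ker W\cong\Sigma^{-2}\Cok W$. So an object $W\in\OO$ lies in $\W$ exactly when $\Cok W\in\U$. In particular $\Z\subseteq\W\cap\OO$.

For $m\ge m_0$, pull $\W$ and $\OO$ back to $A_m$, and add to $\OO$ the condition of vanishing at the inactive vertices. Lemma~\ref{lem:approx} and Proposition~\ref{prop:closing} give a non-zero representation $V_m\in\W\cap\OO$ of $A_m$, supported on active vertices and finite dimensional over an extension field of $k$.

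Let $V$ be an indecomposable summand of the endofinite object $V_m$. Then $\Cok V$ is an endofinite module in $\U$, so a sum of projective and generic modules. By Corollary~\ref{cor:generic}(2) and Lemma~\ref{lem:exact}(4), $E(V,W)=0=E(W,V)$ for all $W\in\Z$. By Lemma~\ref{lem:pieces}(2), for any $c$ and large $m$ the support of $V$ contains a vertex $T$ of weight greater than $c$. The underlying space of $V$ over $A_0$ has a functorial filtration in which $V_T$ occurs $w(T)$ times. So its length over $\End V$ exceeds $c$.

An indecomposable representation of $A_\Lambda$ of dimension greater than one is the minimal presentation of its non-projective cokernel. We can therefore choose $m_1<m_2<\cdots$ such that the finite sets $\G_i$ of generic summands of $\Phi(V_{m_i})$ are non-empty and pairwise disjoint.

The dimension vectors of the $V_{m_i}$ over $A_{m_0}$, each taken over its own field, are linearly dependent. Extend scalars to a common field $k'$, and form direct sums according to the two sides of a linear relation. We obtain two representations $x_0,x_1\in\rep(\dd)(k')$ in $\OO$. The modules $\Phi(x_0)$ and $\Phi(x_1)$ have non-empty, disjoint, finite sets $\G'$ and $\G''$ of generic summands.

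Consider the representation $V_z=x_0+z(x_1-x_0)$ over $k'[z]$. The class of $k'[z]$-modules $N$ such that
$$ V_z\otimes N\in\OO\quad\text{and}\quad\Phi(V_z\otimes N)\in\Add(\G'\cup\{\Lambda\}) $$
is definable, and it is closed under extensions by Corollary~\ref{cor:generic}(1). It contains $k'[z]/(z)$, hence all $k'[z]/(z^n)$, and hence $k'(z)$. The same argument applies to $\G''$ at $z=1$. So $\Phi(V_z\otimes k'(z))$ is projective, and so is $\Cok(V_z\otimes k'(z))$.

A radical map between projective modules with projective cokernel is zero. Thus the structure map of $V_z$ over $A_\Lambda$ vanishes identically in $z$. At $z=0$ this contradicts $\G'\ne\emptyset$.
\end{proof}

\begin{thm} \label{thm:thin}
A thin local class $\U$ contains only finitely many generic modules $G_1,\dots,G_r$, and every object of $\U$ is stably isomorphic to a direct sum of copies of them.
\end{thm}

\begin{proof}
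Suppose there are infinitely many. By quasi-compactness, the closures of the cofinite sets of them have a non-empty intersection. It has no finite dimensional point, so it contains a limit class. This class is generic by Proposition~\ref{prop:nolimit}, which contradicts Corollary~\ref{cor:generic}(3).

Index the data of Proposition~\ref{prop:generic} by $j=1,\dots,r$. By~\eqref{eq:uct} there are non-zero $p_j\in R_j$ which kill $[M_j\otimes N,G_l]$ for all $R_j$-modules $N$ and all $l\ne j$. Let $W\in\U$, let $q_j$ be any non-zero multiple of $p_j$, and put
$$ \varphi=\sum_j\iota_jq_j\pi_j\in[W,W]. $$
For every set $I$, the map $\varphi^I$ acts on $[W^I,G_l]$ as the non-zero scalar $\kappa_lq_l$. As $\Sigma$ permutes the $G_l$, the cone $Q$ of $\varphi$ satisfies $[Q^I,G_l]=0$ for all $I$ and $l$. By Propositions~\ref{prop:generic}(2) and~\ref{prop:nolimit}, $\langle Q\rangle$ contains no limit class. So it is of finite type, $Q$ is projective, and $\varphi$ is invertible.

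Suppose that $[W,G_j]=0$ for all $j$. Then all $F_j(W)$ are torsion. Given $f\colon C\to W$ with $C$ finite dimensional, we can choose the $q_j$ so that $q_j\pi_jf=0$. Then $\varphi f=0$, so $f=0$. Hence $W=0$ in $\stMod$.

For arbitrary $W\in\U$, Proposition~\ref{prop:generic}(1) gives a map
$$ W\longrightarrow\bigoplus_jG_j\otimes_{K_j}\bigl(F_j(W)\otimes_{R_j}K_j\bigr) $$
which becomes bijective under every $[-,G_l]$. By the preceding paragraph its cone is zero.
\end{proof}

\begin{thm} \label{thm:main}
Let $\Lambda$ be a tame self-injective algebra over an algebraically closed field. Then every smashing localizing subcategory $\X$ of $\stMod$ is generated by finite dimensional modules.
\end{thm}

\begin{proof}
Put $\Y=\X^\perp$, and let $\X_0$ and $\Y_0$ be the classes of finite dimensional modules in $\X$ and $\Y$. Consider the local classes
$$ \U=\Y\cap{}^\perp\Y_0,\qquad\V=\X_0^\perp\cap{}^\perp\Y_0 . $$
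Clearly $\U$ is thin. We show that $\V$ is thin as well.

Let $C\in\V$ be finite dimensional and not projective. Then $C\notin\X$, so $LC\ne0$. Also $LC\in\U$, because $[LC,Y]=[C,Y]$ for $Y\in\Y$. By Theorem~\ref{thm:thin} there is a generic module $G\in\Y$ with $[C,G]\ne0$. The finitely generated $R_G$-module $[C,M_G]$ then has positive rank, so $[C,S_\lambda]\ne0$. Since $\tau S_\lambda\cong S_\lambda$, the Auslander-Reiten formula gives $[S_\lambda,\Sigma C]\ne0$. But $S_\lambda$ lies in $\Y_0$ or in $\X_0$, by Lemma~\ref{lem:tube}. Either case contradicts $C\in\V$.

Now let $\X'=\X\cap\X_0^\perp\subseteq\V$. If $\X'\ne0$, it contains a generic module $G$, by Theorem~\ref{thm:thin}. For $W\in\X_0^\perp$ we have $\Gamma W\in\X'$ and $[G,W]=[G,\Gamma W]$. The functor $\Gamma$ preserves coproducts. So does $[G,-]$ on $\V$, by Theorem~\ref{thm:thin} and Corollary~\ref{cor:generic}(1). Thus $G$ is compact in $\X_0^\perp$.

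Let $L_0\colon\stMod\to\X_0^\perp$ be the localization whose kernel is generated by $\X_0$. By Neeman's theorem~\cite[Theorem 2.1]{N}, the objects $L_0C$ with $C$ finite dimensional form a triangulated subcategory whose summands are all the compact objects of $\X_0^\perp$. Hence $G\oplus\Sigma G\cong L_0C$ for some such $C$. Then $C\in\X_0$, so $L_0C=0$, which is absurd.

Therefore $\X'=0$. For $X\in\X$ we have $L_0X\in\X'$, so $X$ lies in the localizing subcategory generated by $\X_0$.
\end{proof}

\begin{cor}
Let $\Lambda$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item The map $\X\mapsto\X\cap\stmod$ is a bijection between smashing subcategories of $\stMod$ and thick subcategories of $\stmod$.
\item Every smashing subcategory is the left orthogonal of a set of finite dimensional modules together with finitely many generic modules.
\item Let $(\mathcal A,\mathcal B)$ be a hereditary cotorsion pair in $\Mod\Lambda$ such that $\mathcal B$ is closed under direct limits and $\mathcal A$ under cosyzygies. Then it is of finite type.
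\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from the theorem and~\cite{N}. For (2), take $\Y_0$ and the generic modules in $\U$. If $W$ is left orthogonal to these, then $LW\in\U$ is zero by Theorem~\ref{thm:thin}. In (3), the pair is generated by a set~\cite{SS}, so it is complete. Its approximation sequences make $\mathcal A$ a smashing subcategory with right orthogonal $\mathcal B$.
\end{proof}

\section{Examples}

Over an algebraically closed field, an algebra with zero transfinite radical is tame~\cite[Proposition 4]{St}. So, over such fields, Theorem~\ref{thm:main} contains~\cite[Theorem 19]{St}. We end with some algebras beyond the earlier result, and with an illustration of Theorem~\ref{thm:thin}.

\begin{expl}
For $m\ge2$ and $q\in k^\times$, the algebra
$$ k\langle x,y\rangle/(x^2,\ y^2,\ (xy)^m-q(yx)^m) $$
is self-injective, special biserial and not domestic. Its transfinite radical is non-zero~\cite{S}, but it satisfies the telescope conjecture. So do all Brauer graph algebras, all self-injective algebras of tubular type, and the weighted surface algebras of~\cite{ES}. For a tame block of a finite group, the theorem covers all smashing subcategories, with no condition involving the tensor product.
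\end{expl}

\begin{expl}
Let $\Lambda$ be the exterior algebra on two generators, and let $\X$ be generated by all its tubes. By the description of thick subcategories in~\cite[\S6]{St}, $\X$ is proper and $\X^\perp$ is thin. The algebra has one generic module $G$. Thus $\X^\perp=\Add G$ in $\stMod$, and this category is equivalent to that of vector spaces over $k(x)$.
\end{expl}

\end{document}
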